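# Sharp bounds on the Φ-measure of pions with multiparticle Bose–Einstein symmetrization

Claude

*Autonomous unpublished manuscript*

## Abstract

The contribution of multiparticle symmetrization to the Φ-measure is studied for an arbitrary pion source. For $N$ pions and any single-particle observable with inclusive width $\sigma$, it is proved that $0\le\Phi/\sigma\le\sqrt{N(1+f)/(N+f)}-1$, where $f$ is the largest mean occupation of a mode. Both limits are attained. Bounds are also given for fluctuating multiplicity. The thermal-gas variance formula, evaluated with the symmetrized one-body density matrix, is shown to hold for every source with relative error at most $f(1+3f)/N$. For a large Gaussian source, $\Phi(p_t)$ is obtained in closed form on both sides of the condensation threshold. It jumps almost tenfold at the threshold and then falls, so it is not an increasing function of the phase space density.

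## I. Introduction

Event-by-event fluctuations are among the main tools for studying the matter formed in relativistic heavy-ion collisions. A standard observable is the Φ-measure of Gaździcki and Mrówczyński [1]. Let $x(\mathbf p)$ be a single-particle quantity, and let a bar denote the inclusive average. With $y=x-\bar x$, $\sigma^2=\overline{y^2}$ and $Z=\sum_{a=1}^N y(\mathbf p_a)$,

$$
\Phi=\sqrt{\frac{\langle Z^2\rangle}{\langle N\rangle}}-\sigma=\sigma(\sqrt\Sigma-1),\qquad \Sigma=\frac{\langle Z^2\rangle}{\langle N\rangle\sigma^2}. \tag{1}
$$

Here $\Sigma$ is the strongly intensive measure used in more recent analyses [2,3]. Identical pions are correlated even without dynamics, and this background must be known before a measured Φ can be interpreted.

Mrówczyński [4] and Gorenstein and Rybczyński [3] calculated the background for an infinite grand canonical gas. The recent equilibrium baseline of Savchuk [5] includes flow, and treats Bose statistics locally and conservation laws by a saddle point. Zhang [6] took a finite source and summed all permutations of the pions, as in the pion laser model [7]. For a Gaussian source with Poisson multiplicity he found numerically that Φ grows with the phase space density, and he argued that multiparticle effects may be small at SPS densities. He left open the dependence on the form of the source. Simulations with Bose–Einstein correlations were reported in Ref. [8].

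At fixed $N$ the symmetrized state is a canonical ideal Bose gas. Exact formulas for its occupation numbers are known [9,10], as are comparisons with the grand canonical gas [11] and the large-$N$ form of its covariances [10,12]. Sütő proved that different occupation numbers are negatively correlated [13]. Negative correlation leads to $\Sigma\le2(1+f)$, where $f$ is the largest mean occupation, but this bound does not force Φ to vanish in a dilute system.

In this paper we prove, for every source, observable and multiplicity $N$, that

$$
1\le\Sigma\le\kappa_N\equiv\frac{N(1+f)}{N+f}<1+f . \tag{2}
$$

No thermal form, large volume or low density is assumed. We know of no earlier sharp bound of this kind.

The plan is as follows. In Section II, Φ is expressed through occupation numbers, and two inequalities for their covariance are derived. In Section III we prove Eq. (2), show that it is attained, and treat fluctuating multiplicity. In Section IV we bound the error of the thermal formula. In Section V the Gaussian model of Ref. [6] is solved for a large source. Conclusions are drawn in Section VI.

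## II. The relationship between the Φ-measure and occupation numbers

As in Ref. [6], the momentum distribution of $N$ identical pions is proportional to

$$
\sum_{\mathcal P\in S_N}\ \prod_{a=1}^N\rho(\mathbf p_a,\mathbf p_{\mathcal P(a)}). \tag{3}
$$

The source $\rho$ is any positive trace-class operator, and its normalization drops out. We assume $\int x^2\rho(\mathbf p,\mathbf p)\,d\mathbf p<\infty$.

Equation (3) describes $\rho^{\otimes N}$ restricted to symmetric states. Let $\lambda_0\ge\lambda_1\ge\dots$ be the eigenvalues of $\rho$. The occupations $\hat n_i$ of its eigenmodes sum to $N$ and have probability $\prod_i\lambda_i^{\hat n_i}/h_N$. Here $h_N$ is the complete homogeneous symmetric polynomial, called $\omega(N)$ in Ref. [6].

Put $a_k=h_{N-k}/h_N$, with $a_k=0$ for $k>N$. For $i\ne j$, the probability that $\hat n_i\ge k$ and $\hat n_j\ge l$ is $a_{k+l}\lambda_i^k\lambda_j^l$. Define

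$$
n_i=\sum_{k\ge1}a_k\lambda_i^k,\qquad K_{ij}=\sum_{k,l\ge1}a_{k+l}\lambda_i^k\lambda_j^l . \tag{4}
$$

Then $\langle\hat n_i\rangle=n_i$, $\langle\hat n_i\hat n_j\rangle=K_{ij}$ for $i\neq j$, and $\langle\hat n_i(\hat n_i-1)\rangle=2K_{ii}$. The symmetrized one-body density matrix is $\gamma=\sum_{k\ge1}a_k\rho^k$. Its largest eigenvalue is $f=n_0$. We write $\gamma_N$ and $n_i(N)$ when the multiplicity must be shown.

In the proofs of Sections II–IV we take $N\ge2$, $x$ bounded, and $\rho$ of finite rank at least two. The resulting bounds extend to the general case. Indeed, at fixed $N$ both sides are continuous in $\rho$ in trace norm, and a truncation of $x$ can be removed because $\gamma\le{\rm const}\cdot\rho$.

### A. The variance

We use the abbreviations

$$
c_{ij}=n_in_j-K_{ij},\quad \theta_{ij}=\frac{c_{ij}}{n_in_j},\quad v_i=n_i(1+n_i),\quad u_i=n_i+K_{ii}=\sum_k ka_k\lambda_i^k, \tag{5}
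$$

together with $\tau_i=u_i/n_i$ and $U=\sum_iu_i>N$. The covariance of $\hat n_i$ and $\hat n_j$ is $u_i\delta_{ij}-c_{ij}$. Since $N$ is fixed, there is a sum rule

$$
\sum_jc_{ij}=u_i=v_i-c_{ii}. \tag{6}
$$

Let $X$ and $Y$ denote multiplication by $x$ and $y$, and put $y_i=Y_{ii}$. In second quantization, $Z=\sum Y_{ij}b_i^\dagger b_j$. The state is diagonal in the occupations, so the variance of $Z$ at fixed $N$ is (compare Ref. [10])

$$
V_N=D+\sum_{i\ne j}\Big[\frac{n_i+n_j}2+K_{ij}\Big]|Y_{ij}|^2, \tag{7}
$$

$$
D=\sum_iu_iy_i^2-\sum_{ij}c_{ij}y_iy_j=\frac12\sum_{ij}c_{ij}(y_i-y_j)^2 . \tag{8}
$$

This is to be compared with

$$
{\rm Tr}\,\gamma Y^2=\sum_in_iy_i^2+\sum_{i\neq j}\frac{n_i+n_j}2|Y_{ij}|^2 . \tag{9}
$$

Sums containing $|Y_{ij}|^2$ run over a complete basis. All other mode sums run over $\lambda_i>0$.

### B. An upper bound on $c_{ij}$

Square brackets will denote variables appended to the list of eigenvalues, so that $h_m[\alpha]=h_m+\alpha h_{m-1}[\alpha]$. By the Jacobi–Trudi identity, $S_m=h_m^2-h_{m+1}h_{m-1}$ is the Schur polynomial of shape $(m,m)$. It is positive, so $h_m$ is log-concave in $m$ and $a_{k+l}\le a_ka_l$.

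Equation (4) reads $n_i=\lambda_ih_{N-1}[\lambda_i]/h_N$ and $K_{ij}=\lambda_i\lambda_jh_{N-2}[\lambda_i,\lambda_j]/h_N$. The recursion for $h_m[\alpha]$ then gives

$$
c_{ij}=\frac{\lambda_i\lambda_jS_{N-1}[\lambda_i,\lambda_j]}{h_N^2},\qquad
d_j\equiv n_j(N)-n_j(N-1)=\frac{\lambda_jS_{N-1}[\lambda_j]}{h_Nh_{N-1}} . \tag{10}
$$

Both are positive, as found in Ref. [13], and $\sum_jd_j=1$. Moreover $\theta_{ij}=\theta(\lambda_i,\lambda_j)$ and $d_j/n_j=\theta(0,\lambda_j)$, where

$$
\theta(\alpha,\beta)=1-\frac{h_N\,h_{N-2}[\alpha,\beta]}{h_{N-1}[\alpha]\,h_{N-1}[\beta]} . \tag{11}
$$

We now use the FKG inequality [14]. It states that increasing functions on a finite distributive lattice have nonnegative covariance if the weight satisfies $\mu(T\vee T')\mu(T\wedge T')\ge\mu(T)\mu(T')$. Lattice arguments on tableaux, and the monotonicity of ratios of Schur polynomials, are known in combinatorics [15]. We derive the two facts we need.

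A Schur polynomial is a sum over semistandard tableaux, each weighted by the product of the variables assigned to its entries. Under entrywise maximum and minimum, the tableaux form a distributive lattice, and the FKG condition holds with equality. Since the polynomial is symmetric, variables may be assigned to letters in any order.

First assign $\alpha$ to the smallest letter and $\beta$ to the largest. The number of smallest letters is a decreasing function of the tableau, and the number of largest letters is increasing. Their covariance is therefore nonpositive:

$$
\frac{\partial^2\ln S_m[\alpha,\beta]}{\partial\ln\alpha\;\partial\ln\beta}\le0 . \tag{12}
$$

Integrating over $\lambda_i\le\alpha\le\lambda_0$ and $\lambda_j\le\beta\le\lambda_0$, we obtain the key inequality

$$
c_{ij}\,c_{00}\le c_{i0}\,c_{j0}. \tag{13}
$$

Next assign $\lambda_0,\lambda_1$ to the letters $1,2$, and $\alpha$ to the largest letter. The event that the first column is $(1,2)$ is decreasing. Deleting that column shows that its probability is $\lambda_0\lambda_1S_{m-1}[\alpha]/S_m[\alpha]$. The derivative of this probability with respect to $\ln\alpha$ is the covariance of the event with the number of largest letters, which is nonpositive. The same argument works for one-row tableaux. Hence

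$$
\frac{S_m[\alpha]}{S_{m-1}[\alpha]}\quad\text{and}\quad\frac{h_m[\alpha]}{h_{m-1}[\alpha]}\quad\text{are nondecreasing in }\alpha. \tag{14}
$$

Inserting $h_{N-2}[\alpha,\beta]=\sum_{l\ge0}\beta^lh_{N-2-l}[\alpha]$ into Eq. (11), we conclude that **$\theta$ is nondecreasing in each argument**.

### C. A lower bound on $c_{ij}$

This subsection is not needed for Eq. (2). The identity $\sum_jn_j(M)=M$ can be written as

$$
Q_M\equiv\frac{Mh_M}{h_{M-1}}=\sum_j\lambda_j\,[1+n_j(M-1)]. \tag{15}
$$

Thus $Q_{M+1}-Q_M$ is the mean of $\lambda_j$ in the probability distribution $d_j(M)$. By Eqs. (10) and (14), the ratio $d_j(M+1)/d_j(M)$ is nondecreasing in $\lambda_j$. The mean therefore does not decrease with $M$, and $Q_M$ is increasing and convex. In queueing theory this property is known as convexity of the response time [16].

Apply it to the list with one more copy of $\lambda_j$. For that list, $Q_M[\lambda_j]=\lambda_j\{M+M/n_j(M)\}$. Hence $\psi(M)=M/n_j(M)$ is convex for $M\ge1$.

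Write $\psi(N-1)=(1+g)\psi(N)$. Then $d_j=n_j(1+Ng)/[N(1+g)]$, so $1+Ng>0$. Convexity gives

$$
n_j(N-k)\le\frac{(N-k)\,n_j}{N(1+kg)},\qquad 1\le k\le N,
$$

where the case $k=N$ is trivial. Equivalently,

$$
n_j(N)-n_j(N-k)\ge\frac{k\,d_j}{1+(k-1)e_j},\qquad e_j=\frac g{1+g}=\frac{Nd_j/n_j-1}{N-1}. \tag{16}
$$

The monotonicity of $\theta$ and Eq. (6) give

$$
Nd_j/n_j=N\theta(0,\lambda_j)\le\sum_in_i\theta_{ij}=\tau_j . \tag{17}
$$

We may therefore replace $e_j$ in the inequality (16) by $\epsilon_j=(\tau_j-1)/(N-1)\ge0$.

By Eq. (4), $c_{ij}=\sum_ka_k\lambda_i^k[n_j(N)-n_j(N-k)]$. We insert Eq. (16) and apply Jensen's inequality with the weights $ka_k\lambda_i^k/u_i$. The mean of $k-1$ is at most $2n_i$, because

$$
\sum_kk(k-1)a_k\lambda_i^k=\sum_{k,l\ge1}(k+l)a_{k+l}\lambda_i^{k+l}\le2u_in_i .
$$

The result is

$$
c_{ij}\ge\frac{u_i\,d_j}{1+2f\epsilon_j}. \tag{18}
$$

## III. Bounds on the Φ-measure of pions with multiparticle symmetrization

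### A. Fixed multiplicity

The lower bound follows from the familiar Gaussian representation of chaotic bosons [17]. Let $\phi$ be a circular complex Gaussian field with covariance $\rho$. By Wick's theorem, Eq. (3) equals $\mathbb E\prod_a|\phi(\mathbf p_a)|^2$.

An event can thus be generated in two steps. One draws $\phi$ with the extra weight $\|\phi\|^{2N}$, and then draws $N$ independent momenta from $|\phi|^2/\|\phi\|^2$. If $y_\phi$ is the mean of $y$ in the latter distribution, then

$$
\langle Z^2\rangle_N={\rm Tr}\,\gamma Y^2+N(N-1)\langle y_\phi^2\rangle\ge{\rm Tr}\,\gamma Y^2 . \tag{19}
$$

Averaging over $N$ proves $\Phi\ge0$ for any multiplicity distribution $P(N)$.

For the upper bound, note that $\tau_i=\sum_j\theta_{ij}n_j$. Monotonicity of $\theta$ gives $\tau_i\le\tau_0\le N\theta_{00}$. The sum rule (6) gives $\tau_0=1+f-f\theta_{00}$, and hence $\tau_0\le1+f-f\tau_0/N$. Therefore

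$$
\tau_i\le\tau_0\le\frac{N(1+f)}{N+f}=\kappa_N . \tag{20}
$$

Define the probabilities $w_i=c_{i0}/u_0$ and the number $B=u_0^2/c_{00}$. From Eqs. (13) and (20),

$$
c_{ij}\le Bw_iw_j,\qquad Bw_i=\tau_0n_i\frac{\theta_{i0}}{\theta_{00}}\le\kappa_Nn_i . \tag{21}
$$

Summing the first inequality shows that $B\ge U>N$. Inserting it into Eq. (8) gives

$$
D\le B\sum_iw_iy_i^2-B\Big(\sum_iw_iy_i\Big)^2\le\kappa_N\sum_in_iy_i^2 . \tag{22}
$$

For the off-diagonal terms we use $\alpha^k\beta^l+\alpha^l\beta^k\le\alpha^{k+l}+\beta^{k+l}$ in Eq. (4). This yields $2K_{ij}\le K_{ii}+K_{jj}$, so

$$
\frac{n_i+n_j}2+K_{ij}\le\frac{u_i+u_j}2\le\kappa_N\frac{n_i+n_j}2 . \tag{23}
$$

Comparing Eqs. (7) and (9), we obtain for every real $y$, centred or not,

$$
\boxed{V_N\le\kappa_N\,{\rm Tr}\,\gamma Y^2 .} \tag{24}
$$

For centred $y$ we have $V_N=\langle Z^2\rangle$ and ${\rm Tr}\,\gamma Y^2=N\sigma^2$. This proves Eq. (2). The same bounds hold in a limited acceptance, as one sees by setting $y=0$ outside it and centring with the accepted particles.

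Both limits are attained. A source of rank one emits independent pions and gives $\Sigma=1$.

For the upper limit, take $M\ge2$ modes with equal eigenvalues and disjoint momentum supports. Let $x$ take a different constant value on each support. Then the off-diagonal sums vanish and all $\theta_{ij}$ coincide, so Eqs. (20)–(22) are equalities. Thus $f=N/M$ and

$$
\Sigma=\kappa_N=\frac{N+M}{M+1}
$$

for every $N$ and $M$. For $x=p_t$, narrow wave packets approach this value. Letting $N,M\to\infty$ shows that $1+f$ is the best bound independent of $N$.

### B. Fluctuating multiplicity

Let

$$
\Omega_N=\frac{P(N)\,{\rm Tr}\,\gamma_NY^2}{\langle N\rangle\sigma^2},\qquad\sum_N\Omega_N=1,
$$

be the share of multiplicity $N$ in the inclusive variance. Suppose first that $x$ is centred separately at each multiplicity, as proposed in Ref. [6]. Then Eq. (24) gives

$$
1\le\Sigma\le\sum_N\Omega_N\kappa_N \tag{25}
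$$

for any $P(N)$, even if the source depends on $N$. Here $\kappa_N$ is evaluated with $f=n_0(N)$.

With the usual inclusive centring there is a further term, because symmetrization makes the spectrum depend on $N$. Take a fixed source and Poisson $P(N)$, which is the setting of the calculation in Ref. [6]. Put $m_N={\rm Tr}\,\gamma_NY$. Its mean is zero, and

$$
\langle Z^2\rangle=\sum_NP(N)V_N+{\rm Var}(m_N). \tag{26}
$$

The Poincaré inequality for the Poisson distribution [18] states that ${\rm Var}(m_N)\le\sum_NP(N)\,N(m_N-m_{N-1})^2$. In our case $m_N-m_{N-1}=\sum_jd_jy_j$.

Let $\chi^2=\sum_j(d_j-w_j)^2/w_j=\sum_jd_j(d_j/w_j-1)$. Equation (18) with $i=0$ gives $d_j/w_j\le1+2f\epsilon_j$. Equations (17) and (20) give $d_j\le\kappa_Nn_j/N$. Hence

$$
\chi^2\le2f\sum_jd_j\epsilon_j\le\frac{2f\kappa_N(U-N)}{N(N-1)}\le\frac{2f\kappa_N(B-N)}{N(N-1)} . \tag{27}
$$

Write $d=w+(d-w)$ and use the Cauchy–Schwarz inequality twice:

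$$
N\Big(\sum d_jy_j\Big)^2\le B\Big(\sum w_jy_j\Big)^2+\frac{NB}{B-N}\,\chi^2\sum w_jy_j^2 .
$$

The first term cancels the negative term in Eq. (22). With Eqs. (21) and (27), this gives

$$
D+N\Big(\sum d_jy_j\Big)^2\le\kappa_N\Big(1+\frac{2f\kappa_N}{N-1}\Big)\sum n_jy_j^2 .
$$

The factor in parentheses can also be replaced by 2, since $N(\sum d_jy_j)^2\le N\sum d_jy_j^2\le\kappa_N\sum n_jy_j^2$. Adding the off-diagonal terms, we find

$$
\boxed{1\le\Sigma\le\sum_N\Omega_N\,\kappa_N\Big[1+\min\Big(1,\frac{2f\kappa_N}{N-1}\Big)\Big].} \tag{28}
$$

For $N=1$ the bracket is to be read as 1, because $V_1+m_1^2={\rm Tr}\,\gamma_1Y^2$.

The source with $M$ equal modes has $m_N=0$ and $\Sigma=\sum_N\Omega_N\kappa_N$. So Eq. (28) is sharp up to the bracket, which is $1+O(1/N)$ at bounded density.

## IV. The accuracy of the thermal formula for the Φ-measure

The standard approximation to $V_N$ is the grand canonical Wick formula with the fluctuation of $N$ projected out [10,12]. We evaluate it with the exact $\gamma$:

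$$
W={\rm Tr}\,\gamma X^2+{\rm Tr}(\gamma X)^2-\frac{[{\rm Tr}(\gamma+\gamma^2)X]^2}{{\rm Tr}(\gamma+\gamma^2)} . \tag{29}
$$

The second term, $\iint x(\mathbf p)x(\mathbf q)|\gamma(\mathbf p,\mathbf q)|^2\,d\mathbf p\,d\mathbf q$, is the ordinary two-pion exchange integral. In the eigenbasis,

$$
W=\min_a\sum_iv_i(y_i-a)^2+\sum_{i\ne j}\Big[\frac{n_i+n_j}2+n_in_j\Big]|Y_{ij}|^2 . \tag{30}
$$

Earlier derivations are asymptotic in $N$. The inequalities of Section II bound the error at finite $N$.

Put $\delta=2f^2/N$. Equation (20) gives $\epsilon_j\le f/(N+f)$. By Eqs. (6) and (18), the matrix $\Pi_{ij}=c_{ij}/u_i$ is stochastic and satisfies

$$
\Pi_{ij}\ge\frac{d_j}{1+\delta}. \tag{31}
$$

This is Doeblin's condition. Subtracting the right side leaves nonnegative rows of sum $\delta/(1+\delta)$. So $\Pi$ multiplies the oscillation $\max y-\min y$ of a vector by at most $\delta$, and every nonconstant eigenvector has an eigenvalue of modulus at most $\delta$.

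Now $\Pi$ is self-adjoint with respect to the weights $u_i$, and $D$ is the quadratic form of $1-\Pi$. Hence $D$ lies between $1-\delta$ and $1+\delta$ times $\min_a\sum_iu_i(y_i-a)^2$.

Next, $\theta_{ij}\le\theta_{00}=\tau_0^2/B\le(1+f)^2/N$. Since $n_i,n_j\le f$, it follows that

$$
0\le c_{ij}\le\frac{f(1+f)}N\Big[\frac{n_i+n_j}2+n_in_j\Big]. \tag{32}
$$

For $i=j$ this compares $u_i=v_i-c_{ii}$ with $v_i$. For $i\ne j$ it compares the off-diagonal coefficients in Eqs. (7) and (30). Combining these estimates, we have for every source and observable

$$
\boxed{\Big[1-\frac{f(1+3f)}N\Big]W\le V_N\le\Big[1+\frac{2f^2}N\Big]W .} \tag{33}
$$

When $f(1+f)\ll N$, the higher permutations therefore affect Φ essentially only by changing $\rho$ into $\gamma$.

We shall also need the slope $A_N={\rm Tr}(\gamma_N-\gamma_{N-1})X=\sum_jd_jX_{jj}$. Averaging Eq. (31) with the weights $u_i/U$ gives $d_j\le(1+\delta)u_j/U$. The $\chi^2$ distance of $d$ from $u/U$ is thus at most $\delta$. When $f$ and ${\rm Tr}\,\gamma X^2/N$ stay bounded, the Cauchy–Schwarz inequality and Eq. (32) give

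$$
A_N=\frac{{\rm Tr}(\gamma+\gamma^2)X}{{\rm Tr}(\gamma+\gamma^2)}+O(N^{-1/2}). \tag{34}
$$

## V. Φ-measure of a large Gaussian source

We now take $x=p_t$, Poisson multiplicity, and the source of Ref. [6],

$$
\rho(\mathbf p,\mathbf q)\propto\exp\Big[-\frac{R^2(\mathbf p-\mathbf q)^2}2-\frac{(\mathbf p+\mathbf q)^2}{8\Delta^2}\Big].
$$

Let $s=R\Delta\to\infty$ at fixed phase space density $\nu=\langle N\rangle/s^3$. Momenta are measured in units of $\Delta$.

By Mehler's formula, $\rho$ is the thermal state of an isotropic oscillator. We normalize its eigenvalues to $e^{-b(l_1+l_2+l_3)}$, where $\coth(b/2)=2s$, so that $bs\to1$. The power $\rho^k$ has trace $T_k=(1-e^{-kb})^{-3}$. Its kernel is the same Gaussian, with $R^2$ and $\Delta^2$ multiplied by $r_k=\tanh(b/2)/\tanh(kb/2)\le1$. With $(\mu_0,\mu_1,\mu_2)=(1,\sqrt{\pi/2},2)$,

$$
s^{-3}\,{\rm Tr}\,\rho^kX^j=s^{-3}\mu_jT_kr_k^{j/2}\to\mu_jk^{-3-j/2}. \tag{35}
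$$

Since $|p_t-q_t|\le|\mathbf p_\perp-\mathbf q_\perp|$, a Gaussian integration gives

$$
0\le{\rm Tr}\,\rho^{k+l}X^2-{\rm Tr}\,\rho^kX\rho^lX=\frac12\iint\rho^k(\mathbf p,\mathbf q)\rho^l(\mathbf p,\mathbf q)(p_t-q_t)^2\le\frac{T_{k+l}}{s^2(r_k+r_l)} . \tag{36}
$$

Hence $s^{-3}\,{\rm Tr}\,\rho^kX\rho^lX\to2(k+l)^{-4}$. We first consider any sequence of fixed multiplicities with $N/s^3\to\nu$. The condensation threshold is the usual one for an oscillator, $\nu=\zeta(3)$ [19].

### A. Below the threshold

Let $g_\alpha=\sum_{k\ge1}z^k/k^\alpha$, where $z<1$ solves $g_3(z)=\nu$. Since $Q_M$ increases and $h_M$ is log-concave,

$$
a_1^k\prod_{j<k}(1-j/N)\le a_k\le a_1^k,\qquad N=\sum_ka_kT_k .
$$

Fatou's lemma gives $\limsup a_1\le z$. Dominated convergence, with $T_k\le T_1$, then gives $a_1\to z$ and $a_k\to z^k$. In particular $f$ stays bounded, and the traces in Eq. (29) converge term by term. Equations (33)–(36) yield

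$$
\frac{{\rm Tr}\,\gamma X^j}{s^3}\to\mu_jg_{3+j/2},\qquad\frac{V_N}{s^3}\to2g_3-\frac\pi2\frac{g_{5/2}^2}{g_2},\qquad A_N\to\sqrt{\frac\pi2}\,\frac{g_{5/2}}{g_2}. \tag{37}
$$

### B. Above the threshold

Let $\rho'$ be $\rho$ with its ground mode removed, and put $\gamma'=\sum_{k\ge1}\rho'^k$. The ground mode has $(X^2)_{00}=1/s$. The explicit traces give, uniformly in $k$,

$$
e^{kb/2}(T_k-1)\le{\rm const}\,\frac{s^3}{k^3},\qquad{\rm Tr}\,\rho'^kX^2=\frac1s\Big[\frac{1+e^{-kb}}{(1-e^{-kb})^4}-1\Big]\le{\rm const}\,\frac{s^3}{k^4}. \tag{38}
$$

Also $0\le{\rm Tr}\,\rho'^kX\rho'^lX\le{\rm Tr}\,\rho'^{k+l}X^2$. These bounds and the Cauchy–Schwarz inequality allow us to sum the limits (35) and (36):

$$
s^{-3}\,{\rm Tr}\,\gamma'X^j\to\mu_j\zeta(3+j/2),\qquad s^{-3}\,[{\rm Tr}\,\gamma'X^2+{\rm Tr}(\gamma'X)^2]\to2\zeta(3). \tag{39}
$$

Because $\lambda_0=1$, the excited occupations are independent geometric variables, conditioned on their sum $N'$ being at most $N$. Without the condition,

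$$
\ln\langle e^{bN'/2}\rangle\le\frac b2\sum_ke^{kb/2}(T_k-1)=\frac b2\,s^3\,[\zeta(3)+o(1)].
$$

For $\nu>\zeta(3)$ the condition therefore fails with probability at most $e^{-{\rm const}\cdot s^2}$. The variables whose means enter $V_N$ and ${\rm Tr}\,\gamma X^j$ are bounded by polynomials in $N$, $N'$ and $\sum_{i\ge1}\hat n_i(X^2)_{ii}$. The moments of these grow only as powers of $s$. By the Cauchy–Schwarz inequality, dropping the condition changes those means by $o(1)$.

We may thus use $n_0=N-{\rm Tr}\,\gamma'$ and $K_{0j}=n_0n_j-v_j$ for $j\ge1$. In particular $A_N=X_{00}+o(1)\to0$. The variance is unchanged by a shift of $X$, so we take $Y=X-X_{00}$ in Eq. (7):

$$
V_N={\rm Tr}\,\gamma'Y^2+{\rm Tr}(\gamma'Y)^2+\sum_{j\ge1}(n_0+2n_0n_j-2v_j)|X_{0j}|^2+o(1). \tag{40}
$$

We have $X_{00}=O(s^{-1/2})$ and ${\rm Tr}(\gamma'+\gamma'^2)=O(s^3)$. Replacing $Y$ by $X$ in the first two terms therefore costs $O(s^{5/2})$. In the sum, $n_j\le s$ and $\sum_j|X_{0j}|^2\le1/s$, so only the term $2n_0n_j$ contributes at order $s^3$.

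This term describes interference between the condensate and the low excited modes. The same mechanism is known for number fluctuations in trapped atomic gases [20].

The operator $p_t$ couples the ground mode only to the transverse radial excitations. These are the ground mode multiplied by the Laguerre polynomials $L_m(sp_t^2)$, and

$$
n_m=\frac1{e^{2mb}-1},\qquad|X_{0m}|^2=\frac1s\Big|\int_0^\infty\sqrt t\,L_m(t)e^{-t}dt\Big|^2=\frac\pi{4s}\binom{1/2}m^2 .
$$

Since $n_m/s\to1/(2m)$ and $n_m\le s$, dominated convergence gives

$$
\frac{V_N}{s^3}\to2\zeta(3)+C\,[\nu-\zeta(3)],\qquad C=\frac\pi4\sum_{m\ge1}\frac1m\binom{1/2}m^2\approx0.204 . \tag{41}
$$

The ground mode contributes only $o(s^3)$ to ${\rm Tr}\,\gamma X$ and ${\rm Tr}\,\gamma X^2$, so their limits are those in Eq. (39).

### C. The Poisson average

Multiplicities with $|N-\langle N\rangle|>s^2$ have probability exponentially small in $s$. They are negligible, because ${\rm Tr}\,\gamma_NX^2\le2N$ implies $\langle Z^2\rangle_N\le{\rm const}\cdot N^2$.

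The limits above hold along every sequence with $N/s^3\to\nu$, and hence uniformly over the remaining multiplicities. There $m_N-m_{N-1}=A_N-\bar x$ converges uniformly, so ${\rm Var}(m_N)/\langle N\rangle\to\lim(A_N-\bar x)^2$. We insert this into Eq. (26).

For $\nu=g_3(z)<\zeta(3)$ we obtain

$$
\frac\Phi\Delta\to\left[2-\frac\pi2\frac{g_{5/2}^2}{g_2g_3}+\frac\pi2\Big(\frac{g_{5/2}}{g_2}-\frac{g_{7/2}}{g_3}\Big)^2\right]^{1/2}-\left[\frac{2g_4}{g_3}-\frac\pi2\frac{g_{7/2}^2}{g_3^2}\right]^{1/2}. \tag{42}
$$

For $\nu>\zeta(3)$ we obtain

$$
\frac\Phi\Delta\to\left[C+(2-C)\frac{\zeta(3)}\nu+\frac\pi2\frac{\zeta(7/2)^2}{\nu^2}\right]^{1/2}-\left[\frac{2\zeta(4)}\nu-\frac\pi2\frac{\zeta(7/2)^2}{\nu^2}\right]^{1/2}. \tag{43}
$$

At fixed multiplicity, the last term in the first bracket of each formula is absent. Some values of Eqs. (42) and (43) are:

| $\nu/\zeta(3)$ | $0$ | $1^-$ | $1^+$ | $2$ | $10$ | $\infty$ |
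|---|---|---|---|---|---|---|
| $\Phi/\Delta$ | 0 | 0.12 | 1.19 | 0.46 | 0.22 | 0.45 |

Thus the growth with density found in Ref. [6] does not continue indefinitely. For every sufficiently large Gaussian source, Φ is smaller at $\nu=10\zeta(3)$ than at $\nu=2\zeta(3)$.

As a check, take $R=5.3$ fm, $\Delta=0.2$ GeV and $\langle N\rangle=100$. Then $s\approx5.4$, $\nu\approx0.645$ and $z\approx0.59$. Equation (42) gives $\Phi\approx6$ MeV, close to the value of about 7 MeV computed for this finite source in Ref. [6].

## VI. Discussions and Conclusions

We have bounded the symmetrization contribution to the Φ-measure for all sources at once. It is never negative. At fixed multiplicity it is at most $\sigma(\sqrt{\kappa_N}-1)\le\sigma f/2$, and the first of these bounds is attained. A value outside this range cannot be produced by symmetrization alone, whatever the form of the source.

The bound can also be stated in terms of the unsymmetrized source. If ${\rm Tr}\,\rho=1$, then $a_1=N/Q_N\le N$. Hence $1+f\le(1-N\lambda_0)^{-1}$ whenever $N\lambda_0<1$.

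These results make the low-density argument of Ref. [6] quantitative. For illustration take $N=100$ and $f=0.2$. (The SPS value 0.2 quoted there is an average density, whereas $f$ is a maximum.) Equation (2) gives $0\le\Phi\le0.095\,\sigma$. For $\sigma=200$ MeV the upper limit is about 19 MeV, so such a density does not by itself make the Bose background negligible. However, Eq. (33) determines that background from $\gamma$ to within $0.002\,\sigma$, or 0.4 MeV.

At high density the behaviour is different. For a large Gaussian source, Φ jumps at the condensation threshold, falls, and finally tends to $\sqrt C\,\Delta$. A measured Φ therefore does not determine the density uniquely.

As in Ref. [6], we have considered one species of pion, without Coulomb forces, resonance decays or energy conservation. We do not know whether the bracket in Eq. (28) can be removed. Equations (42) and (43) are limits with no stated rate of convergence, and they exclude the point $\nu=\zeta(3)$. The bounds (2), (25), (28) and (33) hold at every size and density.
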